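# Every presentably symmetric monoidal ∞-topos has a monoidal model with strict univalent universes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every presentably symmetric monoidal ∞-category is presented by a symmetric monoidal model structure on a Grothendieck topos whose cofibrations are the monomorphisms. The model is right proper if the ∞-category is locally cartesian closed, and it is a type-theoretic model topos if the ∞-category is an ∞-topos. In particular, parametrized spectra have a single model that is monoidal for the external smash product and interprets homotopy type theory with strict univalent universes.

## 1. Introduction

There are two lines of strictification theorems for presentable ∞-categories. The first produces models suited to type theory.

- Every presentable ∞-category has a model on a topos whose cofibrations are the monomorphisms (Dugger [D], Lurie [HTT, A.3.7.6]).
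- If it is locally cartesian closed, the model can be chosen right proper (Cisinski, and Gepner–Kock [GK]).
- If it is an ∞-topos, the model can be chosen to be a *type-theoretic model topos*, and so has strict univalent universes (Shulman [Sh, Theorem 11.1]). We recall the definition in §7.

The second line strictifies tensor products.

- Every presentably symmetric monoidal ∞-category has a left proper, combinatorial, simplicial, symmetric monoidal model (Nikolaus–Sagave [NS]).
- Its tensor product can be made to preserve all weak equivalences (Sagave–Schwede [SS]).
- Arakawa obtained models with cofibrant unit [A1, Theorem 3.1], and an equivalence between the two homotopy theories [A2].

Linear homotopy type theory [RFL, Ri] calls for both kinds of structure on one model. Its intended semantics is the ∞-topos of parametrized spectra with the external smash product. Multiplicative models of parametrized spectra are constructed in [BM, HSS, Mal], but to my knowledge none is known to be a type-theoretic model topos. Sati and Schreiber [SaS] describe the need for good monoidal models for this semantics. They construct a candidate for local systems over a field, which is a monoidal model category when the base spaces are restricted to 1-types.

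We show that the two lines can always be combined.

**Main Theorem.** *Every presentably symmetric monoidal ∞-category $\mathcal C$ is presented, as a symmetric monoidal ∞-category, by a combinatorial simplicial symmetric monoidal model category $\mathbf M$ with the following properties.*

1. *The category $\mathbf M$ is a Grothendieck topos, its cofibrations are the monomorphisms, and its weak equivalences are closed under filtered colimits. It is excellent in the sense of* [HTT, A.3.2.16].
2. *If $\mathcal C$ is locally cartesian closed, then $\mathbf M$ is right proper.*
3. *If $\mathcal C$ is an ∞-topos, then $\mathbf M$ is a type-theoretic model topos.*

No compatibility between the tensor product and limits is assumed. The hypotheses in (2) and (3) are necessary [GK, Sh]. Part (1) already strengthens the existence theorems of [NS, SS, A1], since it makes every object cofibrant. Proposition 8.3 shows that (2) and (3) cannot be obtained with the localized injective presheaf models used in [GK, Sh].

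**Method.** We follow the scheme of White and Yau [WY, Theorem 1.1]: passing to coalgebras over a comonad, with the left-induced model structure, commutes with left Bousfield localization. So the cofibrations and the strict algebra can be arranged first, and the weak equivalences imposed afterwards along a left adjoint. We apply this to a comonad $R\times-$ on simplicial objects in a topos $T$. That is an easy case of their theorem, and the work lies in constructing $T$ and $R$.

In $T$ every monomorphism is a coproduct inclusion, so pushout products of monomorphisms are automatically monomorphisms. Passing to coalgebras removes the one orbit on which the tensor product is homotopically wrong. The topos $T$ is modelled on the Schanuel topos, that is, the tame $M$-sets of [SS], with finite sets replaced by finite semilattices labelled in $\mathcal C$.

## 2. Semi-left-exact localizations

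Write $\mathcal S$ for spaces, $\mathcal P(J)$ for presheaves of spaces on $J$, and $y$ for the Yoneda embedding. If $J$ is symmetric monoidal, $\mathcal P(J)$ carries Day convolution.

Let $\Phi:\mathcal P(J)\to\mathcal C$ be an accessible localization with fully faithful right adjoint $\iota$. It is *semi-left-exact* if the map
$$\Phi(X\times_{\iota C}\iota C')\longrightarrow \Phi X\times_C C'$$
is always an equivalence (compare [GK]). The same definition applies to any localization, and the property is closed under composition. If colimits in $\mathcal C$ are universal, it suffices to check it for representable $X$, since both sides preserve colimits in $X$.

Call a map $X\to Y$ of presheaves *$\Phi$-local* if $X\to Y\times_{\iota\Phi Y}\iota\Phi X$ is an equivalence.

**Lemma 2.1.** *Let $\Phi$ be semi-left-exact.*

*(a) Local maps are stable under retracts and pullback, and $\Phi$ preserves pullbacks of local maps.*

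*(b) Every map factors as a $\Phi$-equivalence followed by a local map.*

*(c) If $\mathcal C$ is an ∞-topos, then $X\to Y$ is local as soon as its pullback to every representable over $Y$ is local.*

*Proof.* Stability under retracts is clear. If $X=Y\times_{\iota C}\iota C'$, then $\Phi X=\Phi Y\times_C C'$. So the local maps are exactly the pullbacks of maps $\iota C'\to\iota C$, and (a) follows by pasting pullback squares. For (b), factor through $Y\times_{\iota\Phi Y}\iota\Phi X$.

For (c), write $Y=\operatorname{colim}Y_j$ with $Y_j$ representable, and put $X_j=X\times_YY_j$. By (a), the transformation $\Phi X_j\to\Phi Y_j$ is cartesian. Descent [HTT, 6.1.3.9] gives $\Phi X_j\simeq\Phi Y_j\times_{\Phi Y}\Phi X$. Hence $X_j\simeq Y_j\times_{\iota\Phi Y}\iota\Phi X$. Now take the colimit over $j$. ∎

Fix $\mathcal C$ as in the theorem. For a suitable regular cardinal $\kappa$, the $\kappa$-compact objects form a small symmetric monoidal ∞-category $D$, and
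$$\ell:\mathcal P(D)\to\mathcal C$$
is an accessible symmetric monoidal localization [NS, Proposition 2.2]. Note that $D$ has an initial object.

If $\mathcal C$ is locally cartesian closed, then $\ell$ is semi-left-exact. Indeed, representables lie in the image of its right adjoint, and that right adjoint preserves pullbacks.

## 3. Labelled shapes

We work in the ∞-category $s\mathcal S$ of simplicial spaces, with the cartesian product. Simplicial sets are regarded as levelwise discrete, and preorders are identified with their ordinary nerves. We identify $D$ with its complete Segal space [Re], which is a commutative monoid in $s\mathcal S$. For a preorder $P$, the space $\operatorname{Map}(P,D)$ is then the space of functors $P\to D$.

**Lemma 3.1.** *There is a map $G\to D$ of commutative monoids in $s\mathcal S$ such that:*

*(a) each $G_m$ is the free symmetric monoidal groupoid on a set;*

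*(b) for each monomorphism $S\subset S'$ of simplicial sets, the map*
$$\operatorname{Map}(S',G)\to\operatorname{Map}(S,G)\times_{\operatorname{Map}(S,D)}\operatorname{Map}(S',D)$$
*is surjective on $\pi_0$.*

*Proof.* Run the small object argument for $\omega$ steps in commutative monoids over $D$. Start from the trivial monoid and attach the free cells $\operatorname{Sym}(\partial\Delta^n)\to\operatorname{Sym}(\Delta^n)$. In degree $m$, attaching such a cell forms the coproduct with the free commutative monoid on the set $\Delta^n_m\setminus\partial\Delta^n_m$. This gives (a).

Since $\partial\Delta^n$ is compact and the forgetful functor preserves sequential colimits, (b) holds for $\partial\Delta^n\subset\Delta^n$. The general case follows by skeletal induction. ∎

A *labelled poset* is a finite poset $P$ with a map $P\to G$. Since $G$ is levelwise 1-truncated, labelled posets span an ordinary category inside $s\mathcal S_{/G}$.

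An *embedding* is a morphism whose underlying map is an isomorphism onto an up-closed subposet. Two embeddings $P\leftarrow Q\to P'$ have a pushout $P\cup_QP'$, and $P$ and $P'$ embed in it. Indeed, every chain in the glued poset lies in $P$ or in $P'$, so the glued poset is also the pushout in $s\mathcal S$.

Write ${\uparrow}x=\{x':x'\ge x\}$. A *shape* is a finite poset with a least element, its *root*, in which every set ${\uparrow}x\cap{\uparrow}x'$ is empty or of the form ${\uparrow}x''$. Equivalently, it is a nonempty finite meet-semilattice.

Let $A$ be a small skeleton of the category of labelled shapes and embeddings. Let $A_0$ be $A$ together with the empty poset, and put $B=A^{op}$. Products of shapes are shapes, and products of embeddings are embeddings. So $A$ and $A_0$ inherit a symmetric monoidal structure from $s\mathcal S_{/G}$:
$$(K\to G)\otimes(K'\to G)=(K\times K'\to G\times G\to G).$$

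**Lemma 3.2.** *Let a labelled poset $P$ be a union of up-closed subsets $P_i$ such that every $P_i$ and every $P_i\cap P_j$ is a shape or empty. Then $P$ embeds in an object of $A$.*

*Proof.* Put $P_{ij}=P_i\cap P_j$. For $x\in P_i$ and $x'\in P_j$,
$${\uparrow}x\cap{\uparrow}x'=({\uparrow}x\cap P_{ij})\cap({\uparrow}x'\cap P_{ij}),$$
which is empty or principal. So the poset $P^{\triangleleft}$, obtained by adjoining a least element, is a shape. Extend $P\to G\to D$ to $P^\triangleleft$ using an initial object of $D$, and lift by Lemma 3.1(b). ∎

**Lemma 3.3.** *The category $A_0$ has the following properties.*

*(a) Every morphism is monic, every object has finitely many subobjects, and pullbacks exist and are given by intersection.*

*(b) Every span $b\leftarrow a\to b'$ can be completed to a pullback square.*

*(c) Let $b_1,b_2\subset c$ have intersection $a$. Let $g,k:b_1\to e$ agree on $a$, with images meeting exactly in the image of $a$. Then there are $e\subset e'$ and $g',k':c\to e'$ with*
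$$g'|b_1=g,\qquad k'|b_1=k,\qquad g'|b_2=k'|b_2.$$

*(d) For $c,c'\in A$, the map $\operatorname{Aut}(c)\times\operatorname{Aut}(c')\to\operatorname{Aut}(c\otimes c')$ is injective.*

*Proof.* (a) The slice of $A_0$ over an object is equivalent to the poset of its empty or principal up-sets.

(b) Apply Lemma 3.2 to $b\cup_ab'$.

(c) The maps $g\cup\mathrm{id}$ and $k\cup\mathrm{id}$ embed $b_1\cup_ab_2\subset c$ into $e\cup_ab_2$. Attach copies $c'$ and $c''$ of $c$ along these two maps. The result is the union of $e$, $c'$ and $c''$, with
$$e\cap c'=g(b_1),\qquad e\cap c''=k(b_1),\qquad c'\cap c''=b_2.$$
Apply Lemma 3.2.

(d) Let $c=(K,F)$ and $c'=(K',F')$, and suppose $\alpha\otimes\alpha'=\mathrm{id}$. Since $K$ and $K'$ are nonempty, both underlying poset maps are identities. So $\alpha$ is an automorphism of $F$ in the groupoid $\operatorname{Map}(K,G)=\lim_{\Delta^m\to K}G_m$. It is determined by its components $\alpha_s$ at the simplices $s$ of $K$, and likewise for $\alpha'$.

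For any $m$-simplices $s$ of $K$ and $s'$ of $K'$, we have $\alpha_s\otimes\alpha'_{s'}=\mathrm{id}$ in $G_m$. In a free symmetric monoidal groupoid this forces $\alpha_s$ and $\alpha'_{s'}$ to be identities. ∎

**The root functor.** The reflection of $(\mathrm{Cat}_\infty)_{/D}$ onto left fibrations is a symmetric monoidal localization. This follows from [HA, 2.2.1.9], because the product of an initial functor with an identity functor is initial. Ramzi [Ra, Corollary C] identifies the resulting symmetric monoidal ∞-category with $\operatorname{Fun}(D,\mathcal S)$ under Day convolution.

The reflection sends a diagram $F:K\to D$ on a shape with root $r$ to $\operatorname{Map}(F(r),-)$. The Yoneda embedding is symmetric monoidal, so we obtain a symmetric monoidal functor
$$t:B\to D,\qquad t(K,F)=\text{the image of }F(r)\text{ in }D.$$
By construction, $\operatorname{Map}(d,t(K,F))$ is naturally the space of cones from $d$ to the diagram $K\to D$.

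## 4. The key proposition

**Proposition 4.1.** *The symmetric monoidal functor $t_!:\mathcal P(B)\to\mathcal P(D)$ is a semi-left-exact localization.*

*Proof.* Fix $c=(K,F)\in A_0$. If $K\neq\emptyset$, let $t_c:B_c\to D_c$ be the functor $B_{/c}\to D_{/tc}$. If $K=\emptyset$, let it be $t:B\to D$. We will show that $t_c^*$ is fully faithful.

This suffices. The case $K=\emptyset$ says that $t_!$ is a localization. Semi-left-exactness can be checked for $X=y(c)$, and after a base change we may assume $C=y(tc)$. The comparison map is then the counit $(t_c)_!t_c^*C'\to C'$.

Fix a morphism $f:d'\to d$ of $D_c$. For a functor $u:J\to D_c$, let $E(J)$ be the classifying space of the ∞-category of objects $j\in J$ equipped with a factorization $d'\to uj\to d$ of $f$. This space is the fibre over $f$ of the counit
$$(u_!u^*y(d))(d')\to\operatorname{Map}(d',d).$$
So we must show that $E(B_c)$ is contractible. We use two formal facts about a functor $w:J\to J'$ over $D_c$.

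- **(i)** If $w$ is a Dwyer–Kan localization, then $E(J)\simeq E(J')$, because $w_!w^*\simeq\mathrm{id}$.
- **(ii)** If $w$ is the left fibration classified by $\Psi:J'\to\mathcal S$, then $E(J)$ is the colimit of $\Psi$ over the factorization ∞-category of $J'$.

Let $\mathcal K$ be the category of unlabelled shapes $L$ equipped with an embedding $K\subset L$. Let $J_\infty\to\mathcal K^{op}$ be the left fibration with fibres $\operatorname{Map}_{K/}(L,D)$. Evaluation at the root gives $u:J_\infty\to D_c$.

**Step 1: $E(J_\infty)$ is contractible.** Let $N$ be the ∞-category of pairs $(j,\ d'\to uj)$ with $j\in J_\infty$. The object $d'\in D_c$ amounts to a cone $K^\triangleleft\to D$. Thus $N\to\mathcal K^{op}$ is the left fibration with fibres $\operatorname{Map}_{K^\triangleleft/}(L^\triangleleft,D)$.

Let $L^\triangleright$ be $L$ with a greatest element $\top$ adjoined, and put
$$\operatorname{Cone}(L)=(L^\triangleright\times[1])\setminus\{(\top,1)\}.$$
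This is a shape, because $L^\triangleright\times[1]$ has binary joins and a least element. It is functorial in embeddings. It contains $L=L\times\{1\}$ and $\{(\top,0)\}$ as up-closed subsets.

Consider the retraction $\operatorname{Cone}(L)^\triangleleft\to L^\triangleleft$ that sends everything outside $L$ to the cone point. It is monotone and natural in $L$. Precomposition with it defines a functor $\Gamma:N\to N$, and restriction to $L$ defines a transformation $\varepsilon:\Gamma\to\mathrm{id}$. The root of $\operatorname{Cone}(L)$ goes to the cone point, so the structure map $d'\to u\Gamma(n)$ is an equivalence for every $n\in N$.

The ∞-category $N$ is weakly contractible. If $K\ne\emptyset$, the object over $L=K$ is terminal. If $K=\emptyset$, restriction to $(\top,0)$ gives a transformation from $\Gamma$ to a constant functor, which together with $\varepsilon$ contracts $N$.

Now $E(J_\infty)=\operatorname{colim}_{N^{op}}\Xi$, where $\Xi(n)$ is the space of factorizations of $f$ through $d'\to un$. We have $\Xi\Gamma\simeq *$. The transformation $\varepsilon$ factors the identity of $\operatorname{colim}\Xi$ through $\operatorname{colim}\Xi\Gamma\simeq|N|\simeq *$. This proves Step 1.

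**Step 2: a resolution of $J_\infty$.** For $L\in\mathcal K$ and a finite set $I$, let $L[I]$ be the set $K\sqcup((L\setminus K)\times I)$ with the preorder pulled back from $L$. Write $L[n]$ for $L[\{0,\dots,n\}]$. Let $J_n\to\mathcal K^{op}$ be the left fibration with fibres $\operatorname{Map}_{K/}(L[n],G)$. Then $J_0=B_c$.

The projection $L[n]\to L$ is an equivalence of categories. Hence there are maps
$$\operatorname{Map}_{K/}(L[\bullet],G)\to\operatorname{Map}_{K/}(L[\bullet],D)\simeq\operatorname{Map}_{K/}(L,D),\tag{$*$}$$
which make $J_\bullet$ a simplicial object over $J_\infty$.

The $n$th latching map of $L[\bullet]$ under $K$ is the inclusion of simplicial sets
$$\bigcup_{I\subsetneq\{0,\dots,n\}}L[I]\ \subset\ L[n].$$
By Lemma 3.1(b), $(*)$ is a hypercovering of spaces. It therefore induces an equivalence on realizations [HTT, 6.5.3.11]. So the left fibrations $J_n\to J_\infty$ are classified by functors $\Psi_n$ with $\operatorname{colim}_n\Psi_n\simeq *$. By (ii) and Step 1,
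$$\operatorname{colim}_nE(J_n)\simeq E(J_\infty)\simeq *.$$

**Step 3: $E(J_\bullet)$ is constant.** This step adapts the interval argument from Grothendieck's theory of test categories. Let $s:J_0\to J_n$ be the degeneracy and $v:J_n\to J_0$ the zeroth vertex, so that $vs=\mathrm{id}$. Let $W_n$ be the class of morphisms of $J_n$ inverted in $D_c$. By (i), it suffices to connect $sv$ to the identity by natural transformations with components in $W_n$.

Let $V$ be the poset $\{0>m<1\}$. Put
$$\operatorname{Cyl}(L)=K\sqcup(V\times(L\setminus K)).$$
The two pieces carry their own orders, and for $k\in K$ we declare $(p,x)\le k$ if $x\le k$.

This is a shape. If $L=K$, it is $K$. Otherwise its root is $(m,r)$, where $r$ is the root of $L$. For $k\in K$ we have ${\uparrow}(p,x)\cap{\uparrow}k={\uparrow}x\cap{\uparrow}k$. The set ${\uparrow}(p,x)\cap{\uparrow}(p',x')$ is empty if ${\uparrow}x\cap{\uparrow}x'$ is empty. If instead ${\uparrow}x\cap{\uparrow}x'={\uparrow}x''$, there are two cases:

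- it is ${\uparrow}(p\vee p',x'')$ when $p\vee p'$ exists and $x''\notin K$;
- it is ${\uparrow}x''\cap K$ otherwise.

In each case it is empty or principal. Thus $\operatorname{Cyl}$ is an endofunctor of $\mathcal K$, with two natural embeddings $L\to\operatorname{Cyl}(L)$ at $p=0$ and $p=1$.

Define $\gamma:\operatorname{Cyl}(L)[n]\to L[n]$ to be the identity on $K$, and elsewhere by
$$\gamma((p,x),i)=\begin{cases}(x,i)&p\ne1,\\ (x,0)&p=1.\end{cases}$$
This map is natural in $L$, and it is monotone because it covers the projection $\operatorname{Cyl}(L)\to L$. Precomposition with $\gamma$ defines a functor $\Gamma':J_n\to J_n$. The two embeddings give transformations
$$\mathrm{id}\leftarrow\Gamma'\to sv.$$
Their components lie in $W_n$, because all the roots involved lie over $r$.

Therefore $E(B_c)=E(J_0)\simeq\operatorname{colim}_nE(J_n)\simeq *$. ∎

## 5. The topos

By Lemma 3.3(b), the nonempty sieves form a Grothendieck topology on $A_0^{op}$. Let $T$ be its topos of sheaves. See [Mar] for general results on atomic toposes of this kind.

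For a functor $X:A_0\to\mathrm{Set}$ and a morphism $f:a\to b$, call $x\in X(b)$ *matching* if $gx=hx$ whenever $gf=hf$. Then $X$ is a sheaf exactly when every matching element comes from a unique element of $X(a)$ [MM, III.4].

**Lemma 5.1.** *A functor $X:A_0\to\mathrm{Set}$ is a sheaf if and only if it preserves pullbacks.*

*Proof.* Either condition makes every $X(f)$ injective.

Suppose $X$ preserves pullbacks. Complete the span $(f,f)$ to a pullback square $gf=hf$. A matching element satisfies $gx=hx$, so it comes from $X(a)$.

Conversely, let $X$ be a sheaf. Let $b_1,b_2\subset c$ have intersection $a$, and let $x\in X(c)$ come from both $x_1\in X(b_1)$ and $x_2\in X(b_2)$. It suffices to show that $x_1$ is matching for $a\to b_1$.

Let $g,h:b_1\to e$ agree on $a$. By Lemma 3.3(b), after enlarging $e$ there is a map $k:b_1\to e$ that agrees with them on $a$ and whose image meets each of their images only in that of $a$. Apply Lemma 3.3(c) to $g$ and $k$. In $X(e')$ we obtain
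$$gx_1=g'x=(g'|b_2)x_2=(k'|b_2)x_2=k'x=kx_1.$$
In the same way $hx_1=kx_1$. Hence $gx_1=hx_1$. ∎

Write $h_c=A_0(c,-)$. An *atom* is a functor $h_c/H$ with $H\le\operatorname{Aut}(c)$. The action of $H$ on $h_c$ is free, since all morphisms are monic.

**Lemma 5.2.** *The objects of $T$ are exactly the pointwise coproducts of atoms. Every monomorphism of $T$ is the inclusion of some of the atomic summands. For each atom $z$, the functor $\operatorname{Hom}(z,-)$ preserves coproducts. Filtered colimits in $T$ are pointwise.*

*Proof.* For $b\subset e$, the set $(h_c/H)(b)$ injects into $(h_c/H)(e)$ as the classes of morphisms with image in $b$. So atoms preserve pullbacks. Pointwise coproducts and filtered colimits of pullback-preserving functors also preserve pullbacks.

Let $X\in T$. Call $x\in X(c)$ *primitive* if it comes from no proper subobject of $c$. By finiteness, every element is the image of a primitive one. If $fx=f'x'$ with $x$ and $x'$ primitive, then Lemma 5.1 shows that $f$ and $f'$ have the same image. Thus $f'=f\sigma$ for an isomorphism $\sigma$ with $\sigma x'=x$. It follows that
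$$X\cong\coprod h_c/\operatorname{Stab}(x),$$
where the coproduct runs over isomorphism classes of primitive pairs $(c,x)$.

If a subsheaf contains $fx$, it contains $x$, since $fx$ is matching. So a subsheaf is a union of summands. Finally, $\operatorname{Hom}(h_c/H,X)=X(c)^H$. ∎

Day convolution on $\operatorname{Fun}(A_0,\mathrm{Set})$ satisfies
$$(h_c/H)\otimes(h_{c'}/H')=h_{c\otimes c'}/(H\times H').$$
So $T$ is closed under it, and $T$ contains the unit.

For $Y\in T$, the internal hom $[h_a,Y]=Y(a\otimes-)$ lies in $T$, because $a\otimes-$ preserves intersections. Every $[X,Y]$ is a limit of such functors, so it also lies in $T$. Thus $T$ is closed symmetric monoidal.

Let $T'\subset T$ be the full monoidal subcategory of those $X$ with $X(\emptyset)=\emptyset$. These are the coproducts of atoms $h_c/H$ with $c\in A$.

**Lemma 5.3.** *The functor $T'\to\mathcal P(B)$ that regards $X|_A$ as a presheaf of discrete spaces is symmetric monoidal.*

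*Proof.* Extension by the empty set is left Kan extension along $A\subset A_0$. So the tensor product of $T'$ is Day convolution in $\operatorname{Fun}(A,\mathrm{Set})$. The inclusion $\operatorname{Fun}(A,\mathrm{Set})\to\mathcal P(B)$ is lax symmetric monoidal and preserves the unit, being right adjoint to the symmetric monoidal functor $\pi_0$.

It remains to show that the Day convolution in $\mathcal P(B)$ of two atoms of $T'$ is discrete. Since $H$ acts freely, $h_c/H$ is the homotopy quotient of $h_c$. So that convolution is the homotopy quotient of $h_{c\otimes c'}$ by $H\times H'$. This action is free by Lemma 3.3(d). ∎

## 6. The model category, and proof of (1)

Let $\mathcal O\subset T$ be the small full subcategory of atoms. It contains $B$ as a full subcategory via $c\mapsto h_c$. Let $sT$ be the topos of simplicial objects in $T$, with the levelwise tensor product. For $X\in sT$, let $\nu X$ be the simplicial presheaf $z\mapsto\operatorname{Hom}(z,X_\bullet)$ on $\mathcal O$.

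The next lemma is an Elmendorf theorem; compare [GHSS, §11].

**Lemma 6.1.** *There is a proper combinatorial simplicial model structure $\mathbf E_0$ on $sT$ whose weak equivalences and fibrations are detected objectwise by $\nu$. Its cofibrations are the monomorphisms, and $\nu$ identifies its underlying ∞-category with $\mathcal P(\mathcal O)$.*

*Proof.* The functor $\nu$ is a fully faithful right adjoint. By Lemma 5.2 it preserves coproducts, pushouts along monomorphisms, and transfinite composites of monomorphisms. It sends $z\times S$ to $y(z)\times S$ for each atom $z$ and simplicial set $S$.

So the projective model structure transfers along $\nu$, and the transferred structure is simplicial and right proper. The adjunction unit is an isomorphism on cell complexes, so the adjunction is a Quillen equivalence.

The generating cofibrations $z\times\partial\Delta^n\to z\times\Delta^n$ are monic, hence all cofibrations are. Conversely, let $X\subset Y$. Let $Z_n$ be the complement in $Y_n$ of $X_n$ and the images of the degeneracies; it exists by Lemma 5.2. The skeletal filtration builds $Y$ from $X$ by attaching $Z_n\times\Delta^n$ along $Z_n\times\partial\Delta^n$, as one checks at each $c\in A_0$. So every monomorphism is a cofibration. In particular all objects are cofibrant, which gives left properness. ∎

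Consider the composite
$$\Phi:\ \mathcal P(\mathcal O)\xrightarrow{\ \mathrm{res}\ }\mathcal P(B)\xrightarrow{\ t_!\ }\mathcal P(D)\xrightarrow{\ \ell\ }\mathcal C.$$
Restriction to a full subcategory is a left exact localization. So, by Proposition 4.1, $\Phi$ is an accessible localization. It is semi-left-exact if $\mathcal C$ is locally cartesian closed.

Put $\varphi=\Phi\nu$. Let $\mathbf E$ be the left Bousfield localization of $\mathbf E_0$ whose weak equivalences are the maps inverted by $\varphi$. It exists and is combinatorial and simplicial [HTT, A.3.7.3].

To use Lemma 5.3 we must remove the atom $h_\emptyset$. Let
$$R_0=\coprod_{n\ge0}\Big(\coprod_{c\in A}h_c\Big)^{\otimes n}\Big/\Sigma_n$$
be the free commutative monoid, formed in $\operatorname{Fun}(A_0,\mathrm{Set})$. It is a coproduct of atoms $h_{c_1\otimes\cdots\otimes c_n}/H$ with all $c_i\in A$, so it lies in $T'$.

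Put $R=\operatorname{cosk}_0R_0$, so that $R_n=R_0^{\,n+1}$. This is a commutative monoid in $sT$, since $\operatorname{cosk}_0$ is right adjoint to the symmetric monoidal functor $X\mapsto X_0$. The simplicial set $R(\emptyset)$ is empty, and $R(c)$ is contractible for every $c\in A$.

Define
$$\mathbf M=\mathbf E_{/R}.$$
This is the category of coalgebras for the comonad $R\times-$, with the left-induced model structure. It is a Grothendieck topos, it is combinatorial and simplicial, and its cofibrations are the monomorphisms. Give it the tensor product
$$X\otimes Y\to R\otimes R\to R.$$
This preserves colimits in each variable, so it is closed. It also commutes with simplicial copowers in each variable.

**$\mathbf M$ presents $\mathcal C$.** By [WY, Theorem 1.1], $\mathbf M$ is also the left Bousfield localization of $(\mathbf E_0)_{/R}$ at the $\varphi$-equivalences. Since $\mathbf E_0$ is right proper, $(\mathbf E_0)_{/R}$ presents $\mathcal P(\mathcal O)_{/\nu R}$.

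The left exact localization $\mathrm{res}$ induces localizations on slices, and $\mathrm{res}(\nu R)$ is terminal. So $\mathcal P(\mathcal O)_{/\nu R}\to\mathcal P(B)$ is a localization, and so is its composite with $\ell t_!$. Hence $\varphi$ induces an equivalence $\mathbf M[W^{-1}]\simeq\mathcal C$, where $W$ is the class of weak equivalences.

**$\varphi:\mathbf M\to\mathcal C$ is symmetric monoidal.** Every object over $R$ lies levelwise in $T'$. So $\varphi$ is the composite
$$\mathbf M\to\operatorname{Fun}(\Delta^{op},T')\to\operatorname{Fun}(\Delta^{op},\mathcal P(B))\xrightarrow{\operatorname{colim}}\mathcal P(B)\xrightarrow{\ell t_!}\mathcal C.$$
The first and last functors are symmetric monoidal by construction. The second is so by Lemma 5.3, and the third because $\Delta^{op}$ is sifted.

It follows that $\otimes$ preserves weak equivalences. By the universal property of monoidal localization [HA, 4.1.7.4], the equivalence $\mathbf M[W^{-1}]\simeq\mathcal C$ is symmetric monoidal.

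**$\mathbf M$ is a monoidal model category.** In each simplicial degree, two cofibrations have the form $X\to X\sqcup X'$ and $Y\to Y\sqcup Y'$. Their pushout product is then the inclusion of the complement of $X'\otimes Y'$, so it is a cofibration.

Tensoring with any object preserves monomorphisms and weak equivalences. By stability of trivial cofibrations under pushout and two-out-of-three, a pushout product of cofibrations is trivial if either factor is. The unit is cofibrant because every object is.

**$\mathbf M$ is excellent.** Filtered colimits in $\mathbf M$ are pointwise, and filtered colimits of simplicial sets are homotopy colimits. So $\varphi$ preserves them, and $W$ is closed under them. Cofibrations, being the monomorphisms, are closed under products.

The remaining axiom is the invertibility hypothesis. Lawson [La, Theorem 1] proves it for every combinatorial monoidal model category in which all objects are cofibrant and weak equivalences are closed under filtered colimits. This proves (1). ∎

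## 7. Proofs of (2) and (3)

Assume that $\mathcal C$ is locally cartesian closed, so that $\Phi$ is semi-left-exact.

**Lemma 7.1.** *A map $p:X\to Y$ is a fibration of $\mathbf E$ if and only if it is a fibration of $\mathbf E_0$ and $\nu p$ is $\Phi$-local.*

*Proof.* We use that $(\mathbf E_0)_{/Y}$ presents $\mathcal P(\mathcal O)_{/\nu Y}$.

Suppose the two conditions hold, and let $Z\to Z'$ be a trivial cofibration of $\mathbf E$ over $Y$. The map of simplicial mapping spaces $\operatorname{Map}_{/Y}(Z',X)\to\operatorname{Map}_{/Y}(Z,X)$ is a Kan fibration. By locality it models
$$\operatorname{Map}_{/\varphi Y}(\varphi Z',\varphi X)\to\operatorname{Map}_{/\varphi Y}(\varphi Z,\varphi X),$$
which is an equivalence. So it is surjective on vertices, and $p$ has the lifting property.

Conversely, let $p$ be a fibration of $\mathbf E$, and hence of $\mathbf E_0$. Realize the factorization of $\nu p$ from Lemma 2.1(b) as a cofibration $X\to X'$ followed by an $\mathbf E_0$-fibration $X'\to Y$. The first map is a trivial cofibration of $\mathbf E$. So $p$ is a retract of the second, and $\nu p$ is local. ∎

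**Proof of (2).** A pullback of an $\mathbf E$-fibration is a homotopy pullback in the right proper model category $\mathbf E_0$. By Lemmas 7.1 and 2.1(a), $\varphi$ sends it to a pullback in $\mathcal C$. So $\mathbf E$ is right proper, and hence so is its slice $\mathbf M$. ∎

We now recall Shulman's definitions [Sh]. A *notion of fibred structure* assigns a set of structures to each map, with functorial restriction along pullback squares.

- It is *locally representable* if, for each $X\to Y$, the functor sending $Y'\to Y$ to the set of structures on $X\times_YY'\to Y'$ is representable by an object over $Y$.
- It is *relatively acyclic* if, whenever $X\to Y$ admits a structure, every structure on its pullback along a cofibration $Y'\to Y$ extends to a structure on $X\to Y$.

A *type-theoretic model topos* [Sh, Definition 6.1] is a Grothendieck topos with a right proper, combinatorial, simplicial model structure satisfying three conditions:

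- the cofibrations are the monomorphisms;
- pullback preserves simplicial copowers;
- the fibrations are exactly the maps admitting a structure, for some locally representable and relatively acyclic notion of fibred structure.

**Proof of (3).** Assume $\mathcal C$ is an ∞-topos. Copowers in $sT$ are products with simplicial sets, so pullback preserves them. It remains to construct the fibred structure. It suffices to do this for $\mathbf E$, since the slice $\mathbf M$ inherits it.

Let $\{X_i\to z_i\}_{i\in I}$ be the class of all $\mathbf E$-fibrations such that $z_i\in\mathcal O$, viewed as a constant simplicial object, and every set $(X_i)_n(c)$ is a cardinal. Every $\mathbf E$-fibration over an atom is isomorphic to one of these, and only to a set of them.

A *structure* on $p:X\to Y$ consists of the following data.

- **(a)** For each horn $\Lambda^n_k\subset\Delta^n$, a section in $T$ of
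$$X_n\to X(\Lambda^n_k)\times_{Y(\Lambda^n_k)}Y_n,$$
where $X(\Lambda^n_k)$ denotes the object of horns.
- **(b)** For each atomic summand $z$ of $Y_0$, an index $i\in I$, a map $z\to z_i$, and an isomorphism $X\times_Yz\cong X_i\times_{z_i}z$ over $z$.

No compatibility is imposed among these data. They restrict functorially along pullbacks.

*Structures detect fibrations.* A map in $T$ has a section exactly when it is surjective on $\operatorname{Hom}(z,-)$ for all atoms $z$. So (a) exists exactly when $p$ is an $\mathbf E_0$-fibration. Data (b) exist exactly when every $X\times_Yz\to z$ is an $\mathbf E$-fibration. In particular, every $\mathbf E$-fibration admits a structure.

Conversely, suppose $p$ has a structure. Every map from a representable to $\nu Y$ is represented by a map $z'\to Y_0$, and this factors through an atomic summand $z$. So the pullback of $\nu p$ to every representable is local. By Lemmas 2.1(c) and 7.1, $p$ is an $\mathbf E$-fibration.

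*Local representability.* Fix $p$, and consider its pullbacks along maps $Y'\to Y$. Since $T$ is locally cartesian closed, there is an object of sections $Q_{n,k}\to Y_n$. The $(n,k)$-part of (a) on the pullback is the same as a lift of $Y'_n\to Y_n$ to $Q_{n,k}$.

Likewise, let $Q_i\to Y_0\times z_i$ classify isomorphisms between the two simplicial objects
$$(X\times_YY_0)\times z_i\qquad\text{and}\qquad Y_0\times X_i$$
of $T_{/Y_0\times z_i}$. This object exists as a limit of exponentials.

Only a set of the $Q_i$ are nonempty. Indeed, suppose an atom $z$ maps to $Q_i$. The induced map $z\to z_i$ is epic, so $X_i$ is a quotient of $X\times_Yz$. There is only a set of maps from objects of $\mathcal O$ to $Y_0$, and each $X\times_Yz$ has only a set of quotients.

Hence $Q=\coprod_iQ_i$ is an object of $T$. Data (b) on the pullback are the same as a lift of $Y'_0\to Y_0$ to $Q$. In particular, the structures on a map form a set.

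Evaluation $sT\to T$ in degree $n$ has a right adjoint $r_n$. Structures on pullbacks of $p$ are therefore represented by the product over $Y$ of $Y\times_{r_0Y_0}r_0Q$ and all the objects $Y\times_{r_nY_n}r_nQ_{n,k}$.

*Relative acyclicity.* If $Y'\to Y$ is monic, then each $Y'_n$ is a summand of $Y_n$. Use the given lifts on $Y'_n$. On its complement, use the lifts belonging to any structure on $p$. This proves (3) and completes the proof of the Main Theorem. ∎

## 8. Consequences and an obstruction

**Corollary 8.1.** *Spectra with the smash product, and the derived ∞-category of any commutative ring, are presented by excellent model categories. In particular, they have symmetric monoidal models in which every object is cofibrant.*

Let $k$ be an $E_\infty$-ring. Consider the ∞-category of pairs consisting of a space $X$ and a functor $X\to\mathrm{Mod}_k$. It is an ∞-topos (Biedermann and Joyal; see [Ho]), and it is closed symmetric monoidal under the external tensor product. So part (3) applies.

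**Corollary 8.2.** *Parametrized $k$-module spectra over arbitrary base spaces, with the external tensor product, are presented by a symmetric monoidal type-theoretic model topos.*

This covers parametrized spectra, and also the ∞-local systems of [SaS] with no truncation of the base. By [Sh], the model has strict univalent universes. Since every object $X$ is cofibrant, the linear function space $[X,-]$ preserves fibrations for every $X$. We do not claim an interpretation of the full syntax of [Ri], which also involves a modality and further coherence questions.

Finally, the usual presheaf models cannot give the Main Theorem.

**Proposition 8.3.** *Let $\mathcal C=\operatorname{Fun}((\mathbb N,\le),\mathcal S)$, with Day convolution for addition. This monoidal ∞-topos is not presented by any right proper monoidal model category that is a left Bousfield localization of injective simplicial presheaves on a small simplicial category.*

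*Proof.* Let $F_n$ be the functor corepresented by $n$. Then $F_0$ is the unit, $F_1\to F_0$ is $(-1)$-truncated, and $F_1\otimes F_1\simeq F_2\not\simeq F_1$.

Suppose such a model exists, with unit $U$. By right properness, $F_1\to F_0$ is represented by a fibration $V\to U$, and the Čech nerve of this fibration is homotopically constant at $V$. In simplicial presheaves, the homotopy colimit of the Čech nerve is objectwise equivalent to the image $V'\subset U$. So $V'$ also represents $F_1$.

The pushout product of $V'\subset U$ with itself is a monomorphism
$$V'\sqcup_{V'\otimes V'}V'\to U.$$
Hence the two maps from $V'$ to the pushout agree. A pushout square of monomorphisms of presheaves is also a pullback square, so $V'\otimes V'\cong V'$. This gives $F_2\simeq F_1$, a contradiction. ∎
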